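\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\A{\mathbb{A}}
\def\Av{\mathbb{E}}
\def\E{\mathcal{E}}
\def\m{\mathfrak{m}}
\newcommand{\ld}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{An asymptotic formula for discrete restriction for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The sixth power of the discrete restriction constant for the parabola is shown to equal $\frac{4\sqrt3}{\pi}(\log M-\frac12\log\log\log M+C_0)+o(1)$ with an explicit $C_0$. Extremizers are asymptotically Gaussian in modulus.
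\end{abstract}
\maketitle

\section{Introduction}
Write $e(z):=e^{2\pi iz}$ and $F_a(x,t):=\sum_n a_ne(nx+n^2t)$. Let $K(M)$ be the norm of $a\mapsto F_a$ as a map from $\ell^2(\{1,\dots,M\})$ to $L^6(\T^2)$. Bourgain \cite{Bo} proved that
\[
(\log M)^{1/6}\lsm K(M)\le \exp(O(\log M/\log\log M)).
\]
Guth, Maldague and Wang \cite{GMW} lowered the upper bound to a power of $\log M$, and Guo, Li and Yung \cite{GLY} lowered it to $O_\vep((\log M)^{2+\vep})$. The order of magnitude $K(M)\sim(\log M)^{1/6}$ was recently obtained by Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and by Li and Yung \cite{LY} (see also the preprint \cite{DG}). For the particular sequence $a_n=M^{-1/2}$ one has $\|F_a\|_6^6=\frac{18}{\pi^2}\log M+O(1)$, see \cite{BB}.

We determine $K(M)^6$ up to an error which tends to zero. Let $\gamma_0$ be Euler's constant, let $L_{-3}$ be the $L$-function of the nontrivial character modulo $3$, and put
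\[
c_*:=\frac{4\sqrt3}{\pi},\qquad
C_0:=\frac12\log\frac38+\frac{\gamma_0}2+\frac{L_{-3}'(1)}{L_{-3}(1)}-\frac{\zeta'(2)}{\zeta(2)}.
\]
Let $\gamma(\xi):=(2\pi)^{-1/4}e^{-\xi^2/4}$ and $\gamma_{c,s}(n):=s^{-1/2}\gamma((n-c)/s)$.

\begin{thm}\label{final}
As $M\to\infty$,
\[
K(M)^6=c_*\Big(\log M-\frac12\log\log\log M+C_0\Big)+o(1).
\]
If $a$ is an extremizer of norm one, then $\||a|-\gamma_{c,s}\|_2=o(1)$ for some $c=(\frac12+o(1))M$ and $s=(1+o(1))M/\sqrt{8\log\log M}$.
\end{thm}

The proof rests on two further theorems. The first gives the best constant, on logarithmic average, in the weak $L^6$ estimate of \cite{DFGGL}. Put
\[
U_\ld(a):=\{z\in\T^2:|F_a(z)|^2>\ld\},\qquad
W(a;\ld_1,\ld_2):=3\int_{\ld_1}^{\ld_2}\ld^2|U_\ld(a)|\,d\ld .
\]

\begin{thm}\label{level}
Uniformly for $a$ supported in $[1,M]$ with $\|a\|_2\le1$, and for $1\le\ld_1\le\ld_2$,
\[
W(a;\ld_1,\ld_2)\le c_*\|a\|_2^6\log(\ld_2/\ld_1)+o(\log M).
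\]
\end{thm}

The second describes the sequences which are extremal to first order.

\begin{thm}\label{structure}
Suppose $a$ is supported in $[1,M]$, $\|a\|_2=1$ and $\|F_a\|_6^6\ge(c_*-o(1))\log M$. Then $|a|$ is within $o(1)$ in $\ell^2$ of a sequence which is supported on a progression $r+d\Z$ and equals $h(n)\gamma_{c,s}(n)$ at $r+dn$. Here $s=M^{1-o(1)}$, and $h\ge0$ has period $2$ and mean square $1$.
\end{thm}

The terms in Theorem \ref{final} arise in the following way. We have $c_*=\frac{\pi}{\sqrt3}\cdot\frac{12}{\pi^2}$. Near each of its peaks, $F_a$ looks like a solution of the Schr\"odinger equation on $\R$ with some mass $m_j$, and this peak contributes at most $\frac\pi{\sqrt3}m_j^3$ to $\|F_a\|_6^6$. A peak also forces a jump in the antiderivative of $|F_a|^2-1$, a function whose slope is at least $-1$. The cheapest way to make such jumps in $L^2$ is a sawtooth, and this bounds $\sum m_j^3$ by $12/\pi^2$ per unit of $\log m_j$. Finally, a Gaussian can be cut off to $[1,M]$ at no cost only if the discarded mass is $o(1/\log M)$. This limits its width and produces the triple logarithm. We use compactness several times and obtain no rate for the $o(1)$.

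Section \ref{deduce} deduces Theorem \ref{final} from Theorem \ref{structure}. Theorem \ref{level} is proved in Sections \ref{reduce}--\ref{saw} and Theorem \ref{structure} in Sections \ref{top}--\ref{stable}.

Several ideas are borrowed. Lemma \ref{local} is a one-step version of the high-low method of \cite{GMW}. Lemma \ref{sawtooth} is a linear programming bound in the spirit of \cite{CK}. Section \ref{deduce} follows the scheme of Bianchi and Egnell \cite{BE}, and the real second variation used there was analyzed in \cite{DMR}. The finite field analogue of Lemma \ref{padic}(a) is in \cite{GO}. Telescoping sums like the one in Lemma \ref{refined} appear in \cite{DFGGL, LY}.

Throughout, $L:=\log M$ and $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm. We write $X\lsm Y$ for $X\le CY$, where $C$ may depend on parameters that have been fixed, and $X\sim Y$ for $X\lsm Y\lsm X$. Constants in $O(\vep)$ do not depend on $\vep$, and $o_\vep(1)$ tends to zero with $\vep$. We let $M\to\infty$ first, and pass to subsequences freely. The \emph{mass} of a set $I$ is $p(I):=\sum_{n\in I}|a_n|^2$, and $F_I:=F_{a1_I}$. Frequency scales are rounded to powers of two. The function $p_H$ equals $p(I)/H$ on each dyadic interval $I$ of length $H$.

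\section{Some basic facts}\label{basic}
\subsection{Three quoted results}
Let $\E f(x,t):=\int_\R f(\xi)e(x\xi+t\xi^2)\,d\xi$.
\begin{enumerate}[(A)]
\item \cite[Theorem 1.1]{DFGGL} For all finitely supported $a$ and all $\ld>0$, $\ld^3|U_\ld(a)|\lsm\|a\|^6$.
\item \cite{Fo, HZ} We have $\|\E f\|_6^6\le\kappa_\infty\|f\|^6$ with $\kappa_\infty:=\pi/\sqrt3$, and equality holds exactly for complex Gaussians. Extremizing sequences are precompact modulo symmetries \cite{Ku, Sh}.
\item \cite[Theorem 1.1]{Or} Let $0<\theta<1$. If a measure $\mu$ on $\{(\xi,\xi^2):|\xi|\le1\}$ gives every ball of radius $r$ mass at most $r^\theta$, then $\int_{B(0,R)}|\wh\mu|^6\lsm R^{2-2\theta-\vep_0}$. Here $\vep_0>0$ is uniform for $\theta$ in compact subsets of $(0,1)$.
\end{enumerate}
We also use the large sieve, the fundamental lemma of the sieve, and the estimates of Weyl and Vinogradov, all of which are in \cite{IK}.

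By (A), $\|F_a\|_6^6\lsm L\|a\|^6$ if $a$ has $M^{O(1)}$ terms. For $\|a\|,\|b\|\lsm1$, (A) also shows that $W(a;\ld_1,\ld_2)=\int_{\ld_1<|F_a|^2\le\ld_2}|F_a|^6+O(1)$ and that, on any range of levels,
\begin{equation}\label{perturb}
W(a+b)\le(1-\vep)^{-6}W(a)+\vep^{-6}W(b)+O_\vep(1),\qquad W(b)\lsm\|b\|^6\log(\ld_2/\ld_1).
\end{equation}
In the same way,
\begin{equation}\label{disjoint}
W(a+b)\le(1-\vep)^{-6}(W(a)+W(b))+3\int_{\ld_1}^{\ld_2}\ld^2|U_{\vep^2\ld}(a)\cap U_{\vep^2\ld}(b)|\,d\ld+O_\vep(1).
\end{equation}
Translating $a$ by an integer only shears $|F_a|$, and we do so without comment.

\subsection{Local averages}
Fix an even function $\omega(y)\sim(1+|y|)^{-10}$ of integral one with $\wh\omega$ supported in $[-1,1]$. Let $G_{H,T}$ be the convolution of $|F_a|^2$ with $HT\omega(Hx)\omega(Tt)$. Its values on any $H^{-1}\times T^{-1}$ rectangle are comparable. A nonnegative function with spectrum in $[-CH,CH]\times[-CT,CT]$ is pointwise $\lsm$ its convolution with this kernel. If $a$ is supported in $[-D,D]$, we put $G_H:=G_{H,DH}$ and call an $H^{-1}\times(DH)^{-1}$ rectangle an \emph{$H$-box}.

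\begin{lem}\label{local}
Let $a$ be supported in $[-D,D]$, with $\|a\|\le1$ and $H\le D\lsm M$.
\begin{enumerate}[(a)]
\item On an $H$-box $B$ we have $|F_a|\le|\int e(\tau t)\E f_\tau\,d\tau|$, where each $f_\tau$ is supported within $H$ of the support of $a$, and $\int\|f_\tau\|\,d\tau\lsm(G_H/H)^{1/2}$. In particular, $|F_a|^2\lsm mG_H$ if $a$ is supported on $m$ intervals of length $H$. Also $\int_B|F_aF_{a'}|^2\lsm A^2\int_BG_HG_H'$ for two such sequences whose supports are $D/A$ apart.
\item If $p(I)\le1/m$ for all dyadic $I$ of length $H$, then $\int_{G_{H,T}\ge6}G_{H,T}^3\lsm L^4/m$ for every $T$.
\item Under the hypothesis of (b), if $A\ge1$ and $\tau\ge CA^2$, then
\[
\ld^3|U_\ld(a)\cap\{G_H>\tau\}|\lsm A^{C}L^4\frac{\ld}{m\tau}+\max_{|J|=D/A}p(J)^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Multiply $F_a$ by a Schwartz function adapted to $B$, of modulus at least $1$ on $B$, with spectrum in the dual rectangle. The product has $L^2$ norm $\lsm(|B|G_H)^{1/2}$, and its spectrum lies within vertical distance $O(DH)$ of the parabola. Foliate the spectrum by translates of the parabola. The two consequences follow from $|\E f|\le\|f\|_1$ and $\|\E f\,\E f'\|_2^2\lsm\|f\|^2\|f'\|^2/\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}f')$. (When $H\gtrsim D/A$, the first consequence implies the second.)

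(b) Let $g=\sum_{|I|=H}|F_I|^2$. Only adjacent intervals interact in $G_{H,T}$, so $G_{H,T}$ is at most three times an average of $g$. It suffices to show that $\|g-\|a\|^2\|_3^3\lsm L^4/m$. Let $\xi_I$ be the center of $I$. The part of $|F_I|^2$ with spatial frequency $|h|\sim2^j$ has spectrum in $\{(h,k):|h|\sim2^j,\ |k-2\xi_Ih|\lsm2^jH\}$. For fixed $j$, these pairs of parallelograms have bounded overlap. Interpolating between $L^2$ and $L^\infty$ as in \cite[Lemma 6.1]{TVV}, the sum over $I$ has $L^3$ norm
\[
\lsm\Big(\sum_I\|F_I\|_6^3\Big)^{2/3}\lsm L^{1/3}\Big(\sum_Ip(I)^{3/2}\Big)^{2/3}\le(L/m)^{1/3}.
\]
There are $O(L)$ values of $j$.

(c) Cut $[-D,D]$ into intervals $J$ of length $D/A$. At a point of $U_\ld(a)$, either three consecutive $F_J$ have a sum of modulus $>\ld^{1/2}/2$, or two nonadjacent $F_J$ have modulus $\gtrsim\ld^{1/2}/A$. By (A), the first alternative gives the last term. If $G_H>\tau$, then the local average of some $|F_J|^2$ is $\gtrsim\tau/A^2$. So the second alternative is handled by the bilinear estimate in (a), followed by (b).
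\end{proof}

\subsection{The parabola over $\Q_\ell$}
Consider the system $\sum n_k=\sum m_k$, $\sum n_k^2=\sum m_k^2$, with indices in $\Z/3\Z$. Its solutions are given by
\begin{equation}\label{param}
n_k-m_l=u_{k+l}v_{k-l},\qquad u_0+u_1+u_2=v_0+v_1+v_2=0 .
\end{equation}
Indeed, write $n-m=v_0(u_0,u_2,u_1)$ with $u$ primitive. The quadratic equation becomes a linear equation for $n$, whose solutions are parametrized by $n_0$ and $v_1$. Nonconstant integer solutions correspond bijectively to $n_0$ and $\pm(u,v)$, with $u$ primitive and $v\neq0$.

For a prime $\ell$, define $\E_\ell$ over $\Q_\ell$ in the same way as $\E=\E_\infty$, using the standard character and $|\Z_\ell|=1$. The change of variables just described gives
\begin{equation}\label{form}
\|\E_\ell f\|_6^6=\kappa_\ell\,\Av_u\int_{\Q_\ell^3}\prod_kf(n_k)\ov{f(m_k)}\,dn_0\,dv_0\,dv_1,\qquad \kappa_\ell:=\frac{1+1/\ell}{|2|_\ell},
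\end{equation}
where $u$ is a uniformly random primitive vector over $\Z_\ell$. Over $\R$ one replaces $\kappa_\ell\Av_u$ by $\frac12\int_0^\pi d\theta$, with $(u_1,u_2)=(\cos\theta,\sin\theta)$.

As functions of $(n_0,v_0,v_1)$, the triples $n$ and $m$ have determinant $\pm q(u)$, where $q(u):=u_1^2+u_1u_2+u_2^2$. If $n_k$ and $m_l$ are exchanged, both new triples have determinant $\pm\prod_{i\ne k+l}u_i$. At least two of the $u_i$ are units, so some exchange always produces two unimodular triples.

A \emph{symmetry} is a composition of unitary affine changes of variable and multiplications by quadratic phases. If $f$ is an extremizer of norm one at a place $\nu$, define $T_f\ge0$ by
\[
\ip{T_f\phi}{\phi}:=\kappa_\nu^{-1}\int|\E_\nu f|^4|\E_\nu\phi|^2 .
\]
The map $\E_\nu:L^2\to L^2_{\rm loc}$ is compact, by Plancherel's theorem in $t$ for the high frequencies. Hence $T_f$ is compact. By H\"older's inequality $\|T_f\|=1$, and $T_f\phi=\phi$ forces $|\E_\nu\phi|$ to be proportional to $|\E_\nu f|$. The Fourier transform of $|\E_\nu\phi|^2$ determines $\phi(\xi)\ov{\phi(\xi')}$. So the eigenvalue $1$ is simple, with eigenvector $f$.

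\begin{lem}\label{padic}
\begin{enumerate}[(a)]
\item $\|\E_\ell f\|_6^6\le\kappa_\ell\|f\|^6$.
\item Up to symmetry, a nonnegative extremizer of norm one is $1_{\Z_\ell}$ if $\ell$ is odd, and is any nonnegative function $h$ on $\Z_2/2\Z_2$ of norm one if $\ell=2$.
\item Let $f$ be one of these functions, or $\gamma$. Then $\kappa_\nu^{-1}\int\E_\nu f\,\ov{\E_\nu f}^{\,3}(\E_\nu\phi)^2=\ip\phi f^2$. On $f^\perp$ we have $T_f\le1/(\ell+1)$ if $\nu=\ell$, and $T_\gamma\le1/3$. On $\{\gamma,\xi\gamma,\xi^2\gamma\}^\perp$ we have $T_\gamma\le7/27$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Apply Cauchy--Schwarz in \eqref{form} to two unimodular triples.

(b) If $\ell\mid u_0$, then $q(u)$ and $u_1u_2$ are units. Equality in the two corresponding applications of Cauchy--Schwarz gives $f(m_0)=f(n_0)$ for almost every $n$ with $\prod f(n_k)>0$. Take $u_1=1$, so that $n_0-m_0=u_0(n_2-n_1-u_0(n_1-n_0))/q(u)$. Take $n_1$ close to $n_0$ and vary $u_0$. By Hensel's lemma, $f$ is constant on the ball of radius $|n_2-n_0|/\ell$ about $n_0$. After a symmetry, $f$ is therefore a function on $\Z_\ell/\ell\Z_\ell$ which is nonzero on at least two classes.

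For odd $\ell$, equality at $u=(-2,1,1)$ and $v_1=0$ reads $f(y)^2f(y+k)=f(y+2k)^2f(y+k)$. This forces $f$ to be constant. For $\ell=2$, the number of odd $n_k$ is $\sum n_k^2\bmod4$. So $\prod h(n_k)=\prod h(m_k)$, and every $h$ is extremal because $q(u)$ is odd.

(c) For $\nu=2,\infty$ the identity follows from $\prod f(n_k)=\prod f(m_k)$. For odd $\ell$, the variables $n_2,m_0,m_1,m_2$ contain a unimodular triple, and $n_0,n_1$ belong to one. This gives the identity again.

Let $\ell$ be odd and $|u_0|_\ell=\ell^{-j}$. The variables $n_1,n_2,m_1,m_2$ are integral exactly when $m_1,v_0\in\Z_\ell$ and $n_0\in\ell^{-j}\Z_\ell$. Hence $T_f=\Av_u\Pi_j$, where $\Pi_j$ projects onto the functions on $\ell^{-j}\Z_\ell/\ell^j\Z_\ell$. The probability that $j\ge1$ is $1/(\ell+1)$. For $\ell=2$, the second derivative test at the maximizer $h$ gives $9T_h\le3$ on $h^\perp$.

Over $\R$, the weight $\prod\gamma(n_k)\gamma(m_k)$ makes $n$ a standard Gaussian vector, and makes $m$ its rotation by a uniform angle $\theta$ about $(1,1,1)$. So the $k$th Hermite function has eigenvalue $\Av(\frac{1+2\cos\theta}3)^k$. These numbers are $1,\frac13,\frac13,\frac7{27}$, and then at most $\frac{19}{81}$.
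\end{proof}

\section{Theorem \ref{structure} implies Theorem \ref{final}}\label{deduce}
In this section frequencies may be rational with a common denominator, integrals denote mean values over a period, and $E(a):=\int|F_a|^6$. Let $\A$ denote the adeles of $\Q$. A \emph{test function} is a finite sum of products $\phi=\phi_\infty\otimes\phi_f$, where $\phi_\infty$ is a Schwartz function and $\phi_f$ is a function on $q^{-1}\Z/q\Z$ for some $q$. Test functions are dense in $L^2(\A)$. Given $c$ and $s$, put
\[
\phi^\flat(n):=s^{-1/2}\phi_\infty((n-c)/s)\phi_f(n),\qquad n\in\Q .
\]
Then $\|\phi^\flat\|=\|\phi\|+O(1/s)$. We always have $\log s=(1+o(1))L$.

Fix $k$, and let $V$ be the space of real functions on $2^{-k}\Z/2^k\Z$. For real $a$, let $\mathcal Da(n_0)$ be the sum of $a_{n_1}a_{n_2}a_{m_0}a_{m_1}a_{m_2}$ over all solutions with the given $n_0$. Thus $E(a)=\ip{\mathcal Da}a$.

\begin{lem}\label{lattice}
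\begin{enumerate}[(a)]
\item For $h$ in a bounded subset of $V$ and $n\in2^{-k}\Z$,
\[
\mathcal D(\gamma\otimes h)^\flat(n)=c_*\log s\,(\gamma\otimes\mathcal D_2h)^\flat(n)+O\big((1+|n-c|/s)^3\gamma_{c,s}(n)\big),
\]
where $\mathcal D_2h\in V$ and $\ip{\mathcal D_2h}h=\kappa_2^{-1}\|\E_2h\|_6^6$. For other $n$ the left side vanishes.
\item For fixed test functions, $(c_*L)^{-1}\int F_{\phi_1^\flat}F_{\phi_2^\flat}F_{\phi_3^\flat}\ov{F_{\phi_4^\flat}F_{\phi_5^\flat}F_{\phi_6^\flat}}$ converges. The limit is the tensor product over all places of the forms $\kappa_\nu^{-1}\int\E_\nu\phi_1\cdots\ov{\E_\nu\phi_6}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use \eqref{param} and $\prod\gamma_{c,s}(m_i)=\prod\gamma_{c,s}(n_i)$. Note that $|(n_1-n_0,n_2-n_0)|\sim|u||v|$. There are $O(R^3s^2)$ pairs with $|u|>s$ and $0<|u||v|\le Rs$, so the terms with $|u|>s$ go into the error. So does the effect of including $v=0$ for each $|u|\le s$. For $|u|\le s$, Poisson summation shows that the sum over $v$ is
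\[
\frac{\gamma_{c,s}(n_0)}{q(u)}\Big(\int_{\Q_2^2}h(n_1)h(n_2)h(m_0)h(m_1)h(m_2)\,dv+O(|u|/s)\Big).
\]
The integral lies in $V$ and depends only on $u$ modulo $4^k$. We call its average $\mathcal D_2h$. The sum of $1/q(u)$ over primitive $\pm u$ with $|u|\le s$ is $\frac6{\pi^2}\cdot\frac{2\pi}{\sqrt3}\log s+O(1)=c_*\log s+O(1)$. Up to $O(1)$, it is shared equally among the primitive classes modulo $4^k$.

(b) Argue in the same way, but apply Poisson summation in $(n_0,v)$. The real integral is homogeneous of degree $-2$ in $u$, and the product of the $\ell$-adic integrals is periodic in $u$. Primitive vectors equidistribute jointly in direction and in residue classes, so \eqref{form} gives the claim.
\end{proof}

\begin{lem}\label{gauss}
If $h\ge0$ is a function on $\Z/2\Z$ of mean square one, then
\[
E(h\gamma_{c,s})=c_*\big(\log s+C_0+\tfrac12\log8-(h(0)^2-1)^2\log2\big)+o(1).
\]
\end{lem}
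\begin{proof}
For this sequence, $\prod a_{n_k}=\prod a_{m_k}$ on solutions. So $E(a)$ is the sum of $\prod a_{n_k}^2$ times the number of $m$ that go with $n$. Put $Z=n_0+e(1/3)n_1+e(2/3)n_2$ and $N=|Z|^2$, and let $\sum\rho(N)N^{-w}=\zeta(w)L_{-3}(w)$. There are $6\rho(N)$ Eisenstein integers of norm $N$. The triples $m$ correspond to those which are congruent to $Z$ modulo $\sqrt{-3}$, so there are $3\rho(N)(1+1_{3\mid N})$ of them.

Let $\beta=(h(0)^2-1)^2$. Up to a factor $1+O(1/s)$, the triples $n$ with a given $Z$ have total weight $\frac{\sqrt3}{6\pi s^2}e^{-N/3s^2}$, multiplied by $1+3\beta$ if $2\mid Z$ and by $1-\beta$ otherwise. Comparing Euler products, $\sum\rho(N)^2(1+1_{3\mid N})N^{-w}=\zeta(w)^2L_{-3}(w)^2/\zeta(2w)$. Mellin inversion now gives
\[
E(a)=\frac{9\sqrt3}\pi\operatorname*{Res}_{w=1}\Big[\Gamma(w)(3s^2)^{w-1}\big(1+\beta(4^{1-w}-1)\big)\frac{\zeta(w)^2L_{-3}(w)^2}{\zeta(2w)}\Big]+o(1).
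\]
Since $L_{-3}(1)^2=\pi^2/27$, this is the stated formula.
\end{proof}

\begin{lem}\label{compact}
Let $F_0=F_{(\gamma\otimes h)^\flat}$, with $h$ in a bounded subset of $V$. For every $\vep>0$ there are finitely many test functions $\psi_j$ such that, for large $M$ and all $b$,
\[
\int|F_0|^4|F_b|^2\le L\Big(\vep\|b\|^2+\sum_j|\ip b{\psi_j^\flat}|^2\Big).
\]
\end{lem}
\begin{proof}
By rescaling, expanding $h$ in characters and translating, we may assume that $h=1_\Z$ and $0\le c<1$. Dirichlet's theorem and Poisson summation give
\[
|F_0(x,t)|^4\lsm\sum_{A\ge1\text{ dyadic}}\ \sum_{q\le4s/A}\frac{s^2}{q^2A^2}\sum_{(x',t')\in q^{-1}\Z^2}\omega\Big(\frac{s(x-x')}A\Big)\omega\Big(\frac{s^2(t-t')}A\Big).
\]
So our integral is at most a constant times the sum over $A$ of the nonnegative forms
\[
\frac1s\sum_{q\le4s/A}\ \sum_{n-n',\,n^2-n'^2\in q\Z}b_n\ov{b_{n'}}\,\wh\omega\Big(\frac{A(n-n')}s\Big)\wh\omega\Big(\frac{A(n^2-n'^2)}{s^2}\Big).
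\]
Let $d_n$ be the denominator of $2n$. The congruences say that $n-n'\in qd_n\Z$. The diagonal entries are $O(1/A)$, and the other entries in row $n$ have absolute sum $\lsm L/(Ad_n(1+|n|/s))$. By Schur's test, at a cost of $\vep L\|b\|^2$ we may assume that $A$ is bounded, that $b$ is smoothly cut off to $|n|\lsm s$, and that $b$ lives on one of finitely many cosets of $\Z$.

Now detect the congruence by characters and reduce the fractions. The form is
\[
\lsm\iint\sum_{q\lsm s}\frac{\log(Cs/q)}{sq}\sum_{\substack{j\bmod q\\(j,q)=1}}\Big|F_b\Big(\frac jq+\frac{Ax}s,\frac{At}{s^2}\Big)\Big|^2\omega(x)\omega(t)\,dx\,dt .
\]
By the large sieve, the terms with $q>Q$ contribute $O(L/Q+1)\|b\|^2$. Each of the others is $\lsm L|\ip b{\psi^\flat}|^2$ for a test function $\psi$ depending continuously on $(x,t)$. Take $Q$ large and discretize the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{final}]
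For the lower bound, take $c=M/2$ and $s=(1-\vep)M/\sqrt{8\log L}$. The mass of $\gamma_{c,s}$ outside $[1,M]$ is $O(L^{-1-\vep})$. By Lemma \ref{lattice}(a), deleting it lowers $E$ by at most $6\sum_{n\notin[1,M]}\gamma_{c,s}\mathcal D\gamma_{c,s}=o(1)$. Apply Lemma \ref{gauss} and let $\vep\to0$.

Now let $a$ be an extremizer of norm one. Since $E(a)\le E(|a|)$, we may assume $a\ge0$. Theorem \ref{structure} applies. After the substitution $n\mapsto(n-r)/d$, the sequence $a$ is supported in an interval of length $M/d$ and is within $o(1)$ of $h_0\gamma_{c,s}1_\Z$. Along a subsequence, $h_0$ is fixed. Since $T_{h_0}$ is compact, we can choose $k\ge1$ so that $T_{h_0}\le1/4$ as a form on $V^\perp$.

Adjust $c$, $s$ and $h\in V$ so that $a_0=(\gamma\otimes h)^\flat$ is as close to $a$ as possible, and put $b=a-a_0$. Then $h\to h_0$ and $\|b\|\to0$. Also $b$ is orthogonal to $(\gamma\otimes V)^\flat$, $(\xi\gamma\otimes h)^\flat$ and $(\xi^2\gamma\otimes h)^\flat$. We have
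\[
E(a)=E(a_0)+6\ip{\mathcal Da_0}b+9\int|F_{a_0}|^4|F_b|^2+6\operatorname{Re}\int F_{a_0}\ov{F_{a_0}}^{\,3}F_b^2+O(L\|b\|^3)+o(1).
\]
By Lemma \ref{lattice}(a), the linear term is $O(\|b\|)$. The same lemma shows that $E(a_0)-c_*\log s\,\ip{\mathcal D_2h}h$ is a polynomial in $h$ with bounded coefficients. Since $\ip{\mathcal D_2h}h\le\|h\|^6$, with equality at $h_0$, and $\|a_0\|^2=1-\|b\|^2$, we get
\[
E(a_0)\le E(h_0\gamma_{c,s})-(3-o(1))c_*L\|b\|^2+o(1).
\]

If $b\neq0$, pass to a weak limit $\phi\in L^2(\A)$, so that $\ip{b/\|b\|}{\psi^\flat}\to\ip\phi\psi$ for all test functions $\psi$, and $\|\phi\|\le1$. Lemma \ref{compact} lets us replace $b/\|b\|$ in the two quadratic terms by $\psi^\flat$, with $\psi$ close to $\phi$. By Lemmas \ref{lattice}(b) and \ref{padic}(c), these terms add up to
\[
(9\ip{T\phi}\phi+o(1))c_*L\|b\|^2,\qquad T=T_\gamma\otimes T_{h_0}\otimes\bigotimes_{\ell\text{ odd}}T_{1_{\Z_\ell}}.
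\]
Split each tensor factor into its top eigenvector and the orthogonal complement. On the part involving a complement at some odd prime, $T\le1/4$. On the part involving the complements at both $2$ and $\infty$, $T\le1/9$. For the components of $\phi$ involving only the complement at $2$, or only the one at $\infty$, the orthogonality conditions give the bounds $1/4$ and $7/27$. The component along the top eigenvector is zero. Thus $9\ip{T\phi}\phi\le7/3$, and
\begin{equation}\label{last}
\frac{E(a)}{c_*}\le\log s+C_0+\tfrac12\log8-(h_0(0)^2-1)^2\log2-\tfrac12L\|b\|^2+o(1).
\end{equation}

The mass of $a_0$ outside the support of $a$ is at most $\|b\|^2$. In particular $s\lsm M$. If $ds\ge(1+\vep)M/\sqrt{8\log L}$, this mass is $\gtrsim L^{-1/(1+\vep)}$, and \eqref{last} contradicts the lower bound. Hence $ds\le(1+o(1))M/\sqrt{8\log L}$, and \eqref{last} gives the upper bound. Comparing the two bounds gives $d=1$, $h_0=1$, the asserted value of $s$, and $\|b\|^2=o(1/L)$. The last of these forces $c=(\frac12+o(1))M$.
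\end{proof}

\section{Reducing Theorem \ref{level} to sequences of nearly bounded density}\label{reduce}
Let $\Delta:=\exp(L^{1/10})$. The main case of Theorem \ref{level} is the following, which is proved in Section \ref{saw}.

\begin{prop}\label{flat}
Fix $\delta>0$. Let $a$ be supported in $[0,D]$, with $D\lsm M$ and $\|a\|\le1$. Let $\ld_1\ge M^\delta$ and $\ld_2=M^\delta\ld_1\le M^{-\delta}D$. Suppose that $p(I)\le\Delta|I|/D$ for all dyadic $I$ with $|I|\ge M^{-\delta}D/\ld_2$. Then
\[
W(a;\ld_1,\ld_2)\le(c_*+o(1))\delta L .
\]
If $W(a;\ld_1,\ld_2)\ge(c_*-\vep)\delta L$, then for some $H\le M^{o(1)}D/\ld_1$ the function $p_H$ is within $o_\vep(1)$ in $L^1$ of a Gaussian probability density.
\end{prop}

We also need to know that distant clusters of frequencies have their peaks in different places.

\begin{lem}\label{orth}
For each $\alpha>0$ there is $c>0$ with the following property. Let $\exp(L^{1/200})\le R\le\Delta$ and $\ld\ge M^\alpha$. Let $a^1,a^2$ be supported in $[1,M]$ with norms at most one. If $a^1$ is supported in an interval $J$ with $|J|\ge1$, and $a^2$ is supported at distance at least $R|J|$ from $J$, then
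\[
\ld^3|U_\ld(a^1)\cap U_\ld(a^2)|\lsm R^{-c}.
\]
\end{lem}
\begin{proof}
We can afford to split each sequence into $L^{O(1)}$ pieces. So assume that $a^1$ lives in $[-D/R,D/R]$ and $a^2$ in $\{|n|\sim D\}$. Let $H\le D/R$. Suppose that $a^1$ lives on $m_1\le M^{\alpha/4}$ intervals of length $H$, each of mass $\lsm1/m_1$, and that $a^2$ has mass at most $1/m_2$ on each interval of length $H/R$.

The frequencies $(h,k)$ of $|F_{a^1}|^2$ satisfy $|k|\lsm D|h|/R$, and those of $|F_{a^2}|^2$ satisfy $|k|\sim D|h|$. Hence $G^1_H\lsm\tilde G:=G^1_{H,DH/R}$ and $G^2_{H,DH/R}\lsm G^2_{H/R}$. By Lemma \ref{local}(a), and then by H\"older's inequality and Lemma \ref{local}(b),
\begin{equation}\label{twoscale}
\ld^3|U_\ld(a^1)\cap U_\ld(a^2)|\lsm\ld\int_{\tilde G\gtrsim\ld/m_1}\tilde G\,G^2_{H/R}\lsm L^4\Big(\frac{m_1}\ld+\Big(\frac{m_1}{m_2}\Big)^{1/3}\Big).
\end{equation}

Let $H_j=DR^{-j}$ and $\eta=\alpha/10$, and let $\kappa$ be a small multiple of $\eta$. With $H=H_1$ and $m_1\sim1$, \eqref{twoscale} disposes of the part of $a^2$ on intervals of length $H_2$ and mass at most $R^{-\kappa}$. At most $R^\kappa$ intervals remain. At a cost of $R^{O(\kappa)}$ we may assume there is one, and then the roles of $a^1$ and $a^2$ are symmetric.

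For $n$ in the support of $a^i$, let $j(n)$ be the least $j\ge1$ such that $H_j\ge1$ and the interval of length $H_{j+1}$ containing $n$ has $a^i$-mass at most $R^{-\eta j}$. There are at most $D^\eta$ points with no such $j$, and they contribute $o(\ld^{1/2})$ pointwise. Split both sequences according to $j(n)$, and consider pieces with $j_1\ge j_2$. Split the first piece further, dyadically in the masses of its intervals of length $H_{j_2}$. Then \eqref{twoscale} applies with $H=H_{j_2}$, $m_1\lsm R^{\eta(j_2-1)}$ and $m_2=R^{\eta j_2}$. This gains $R^{-\eta/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
By (A), it suffices to treat a fixed range $[M^\alpha,M^\beta]$ with $0<\alpha<\beta\le1$. Let $w$ be the upper limit of $\sup_{\|a\|\le1}W(a)/L$ on this range. By homogeneity, $W(a)\le(w\|a\|^6+o(1))L$. We may suppose $w>0$. Choose $a$ with $\|a\|=1$ and $W(a)=(w+o(1))L$.

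\emph{Step 1: there is only one cluster.} Let $k=\lfloor L^{1/100}\rfloor$ and $R=e^k$. Suppose $|J|\ge1$ and $p(J)\gtrsim1$. Two consecutive dilates $R^iJ$ with $i\le k$ differ in mass by at most $1/k$. So $a=a^1+a^2+o(1)$, with $a^1,a^2$ as in Lemma \ref{orth} and $\|a^1\|\gtrsim1$. By \eqref{disjoint}, $\|a^1\|^6+\|a^2\|^6\ge1-o(1)$, and therefore $p(R^kJ)\to1$.

Apply this to a shortest $J$ with $p(J)\ge1/2$. After removing mass $o(1)$, we may assume that $a$ lives in $[0,D]$ with $M^\alpha\lsm D\lsm\min(R^k|J|,M)$. Let $A=\exp(L^{1/20})$, which is much larger than $R^{2k}$. By the minimality of $J$, every interval of length $D/A$ has mass $o(1)$.

\emph{Step 2: sorting by dimension.} Choose $\kappa$ small in terms of $\alpha$, and $\vep$ small in terms of $\kappa$. Let $R_j=\Delta^{(1-\vep)^j}$. Write the mass of the interval of length $D/R_j$ containing $n$ as $R_j^{-\theta_j(n)}$. Discard the points with $\theta_0(n)>1+\vep$, which have mass $o(1)$. Start at $j=0$, and move from $j$ to $j'>j$ whenever $R_{j'}\ge R_j^\vep$ and $\theta_{j'}(n)<\theta_j(n)-\vep$. This stops after $O(1/\vep)$ moves. Sort the points by the final $j$, and by $\theta_j(n)$ to within $\vep$.

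We obtain $O_\vep(1)$ pieces. Each has a scale $R=R_j$ and an exponent $\theta$. It lives on intervals of length $H=D/R$ with masses between $R^{-\theta-\vep}$ and $R^{-\theta}$. Every dyadic $I$ with $|I|\ge H$ which meets it satisfies
\begin{equation}\label{frost}
p(I)\lsm R^{O(\vep)}(|I|/D)^\theta .
\end{equation}
In Steps 3--5, $U$ and $G$ refer to the piece under consideration, and $\ld\ge M^{\alpha}/L^3$.

\emph{Step 3: if $\theta\le\kappa$, then $\ld^3|U_\ld|=o(1)$.} The piece lives on at most $R^{2\kappa}$ intervals of length $H$. At a point of $U_\ld$ there are two possibilities. Either three consecutive intervals of length $D/A$ contribute at least $\ld^{1/2}/2$, or two of the short intervals, at distance at least $D/A$, each contribute $\gtrsim\ld^{1/2}R^{-2\kappa}$. In the first case use (A) and Step 1. In the second use Lemma \ref{orth}, with $R^{1/2}$ in place of $R$.

\emph{Step 4: the same holds if $\kappa<\theta<1-\kappa$.} Let $\eta=\vep_0/10$, with $\vep_0$ from (C). By Lemma \ref{local}(a) and (c), we need only consider $H$-boxes on which
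\[
\ld R^{-\theta-\vep}\lsm G_H\lsm R^{\eta-\theta}\ld .
\]
Let $S$ be the $H$-neighborhood of the intervals of the piece, rescaled by $1/D$. By \eqref{frost}, the measure $R^{1-\theta-O(\vep)}1_S\,d\xi$ satisfies the hypothesis of (C).

Let $f$ be supported in $S$ with $\|f\|=1$. Write $f=f'+f''$, where $f'$ is the part on which $|f|\le R^{\eta+(1-\theta)/2}$. Since $6$ is even, we may insert a positive definite weight and majorize $f'$ by a multiple of $1_S$. Thus on any ball $B_R$,
\[
\int_{B_R}|\E f'|^6\lsm R^{\theta-1+6\eta-\vep_0+O(\vep)},\qquad\|\E f''\|_\infty^2\le R^{\theta-1-2\eta}.
\]
Rescale, and apply this to each $f_\tau$ in Lemma \ref{local}(a). The square of the second contribution is $\lsm R^{\theta-2\eta}G_H=o(\ld)$. Hence $\ld^3|U_\ld\cap B|\lsm R^{\theta-\eta}\int_BG_H^3$. Summing over $B$ with Lemma \ref{local}(b) gives $O(L^4R^{-\eta})$.

\emph{Step 5: the case $\theta\ge1-\kappa$.} Put $Y=R^{1/4}$. Let $R(n)$ be the least dyadic $R'\in[R,D]$ for which the interval of length $D/R'$ containing $n$ has mass greater than $Y/R'$. Put $R(n)=\infty$ if there is none. Note that $R(n)>R$. We claim that if $R'\le\ld$, then the subpiece on which $R(n)=R'$ satisfies
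\begin{equation}\label{stopped}
\ld^3|U_\ld|\lsm R^{-\kappa}.
\end{equation}

This subpiece lives on at most $R'/Y$ intervals of length $H'=D/R'$, each of mass at most $2Y/R'$. Apply Lemma \ref{local}(a), and Lemma \ref{local}(c) with $R^{4\kappa}$ in place of $A$, using \eqref{frost}. We may restrict to the part of $U_\ld$ where
\[
G_H\le R^{C\kappa}\ld/R,\qquad Y\ld/R'\lsm G_{H'}\le R^{C\kappa}Y\ld/R' .
\]
By Lemma \ref{local}(b), this part meets $O(L^4Y^{-2}(D/\ld)^3)$ of the $H'$-boxes. By Lemma \ref{local}(a) and (B), each $H$-box that it meets satisfies $\ld^3|U_\ld\cap B|\lsm R^{3C\kappa}(\ld/D)^3$.

Take $k$ points of this part in one $H'$-box, lying in pairwise nonadjacent $H$-boxes. The extension of a smooth bump of width $D$ is $O(D(1+D|x|+D^2|t|)^{-1/2})$. So Lemma \ref{local}(a) and duality (the Hal\'asz--Montgomery argument) give
\[
k^2\ld\lsm(G_{H'}/H')D(k+k^2R^{-1/2}).
\]
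Hence $k\lsm R^{C\kappa}Y$. The product of the three bounds is $L^4R^{4C\kappa}/Y$, which proves \eqref{stopped}.

\emph{Step 6: conclusion.} Divide $[M^\alpha,M^\beta]$ into ranges $[\ld_1,M^\delta\ld_1]$, with $\delta$ small. By Steps 3--5 and \eqref{perturb}, on such a range we may delete the pieces with $\theta<1-\kappa$ and the points with $R(n)\le M^{-\delta}\ld_1$. The points with $M^{-\delta}\ld_1<R(n)\le M^{2\delta}\ld_1$ have mass $O(\delta)$ on average over the ranges, so deleting them costs $o_\delta(1)L$ in all. Proposition \ref{flat} applies to what is left, except on $O(1)$ ranges near $D$, where we use (A). Letting $\delta\to0$ gives $w\le c_*(\beta-\alpha)$.
\end{proof}

\begin{corollary}\label{profile}
Under the hypotheses of Theorem \ref{structure}, there is $H=M^{o(1)}$ such that, after a translation, $p_H$ is within $o(1)$ in $L^1$ of a Gaussian probability density.
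\end{corollary}
\begin{proof}
By Theorem \ref{level}, $W(a;M^\alpha,M)=(c_*+o(1))(1-\alpha)L$ for every $\alpha<1$. So the preceding proof applies to $a$, and one of the ranges in Step 6 is nearly extremal. Use the last assertion of Proposition \ref{flat}, and let $\delta\to0$ and $\alpha\to1$ slowly.
\end{proof}

\section{A sawtooth inequality: Proof of Proposition \ref{flat}}\label{saw}
Write $F=F_a$, $P:=\exp(L^{1/5})$ and $P_1:=\exp(L^{1/2})$. Errors smaller than every power of $M$ are called negligible and are omitted. Fix a small $\vep>0$.

\subsection{Choosing the peaks}
Divide $[\ld_1,\ld_2]$ into ranges $[\ld,P\ld]$. For each range put $\mu=\ld/D$. The entropy $\int p_H\log(Dp_H)$ is monotone in $H$, and lies between $-O(1)$ and $\log\Delta$ at the scales that occur. So for all but a fraction $o(1)$ of the ranges, it changes by $o(1)$ between $H=P_1^3/\mu$ and $H=1/(P_1\mu)$. By (A), it suffices to consider such a range.

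Put $w=p_{P_1^3/\mu}$ and $w_I=\int_Iw$. By Pinsker's inequality, we can shrink $a$ by $o(1)$ in $\ell^2$ so that
\begin{equation}\label{dom}
p(I)\le w_I\le\Delta|I|/D\qquad\text{for all dyadic $I$ with }|I|\ge1/(P_1\mu).
\end{equation}
Let $U=\{\ld<|F|^2\le P\ld\}$. By \eqref{perturb}, our task is to prove that
\begin{equation}\label{goal}
\int_U|F|^6\le(c_*+O(\vep))\log P .
\end{equation}

For $z=(x,t)$ let $\m_z(X):=\int_{|y|\le X}|F(x+y,t)|^2\,dy$, which is $\lsm XG_{1/X}(z)$. Apply Lemma \ref{local}(c) for all dyadic $H$ and $\ld'\in[\ld,P\ld]$, with $A=\Delta^2$, $m=\min(D/H,\ld')/\Delta$ and $\tau=\Delta^C(1+\ld'H/D)$. After removing a part of $U$ which contributes $o(1)$ to \eqref{goal}, we have
\begin{equation}\label{mass}
\mu\lsm\m_z(X)\le\Delta^{C}(X+P\mu)\qquad(z\in U,\ X\ge\mu P_1^{-3}).
\end{equation}
The lower bound is Bernstein's inequality.

There are $\gtrsim L^{3/10}$ disjoint intervals $[X/P,P^{100}X]$ inside $[\mu P_1^{-2},\mu P_1^{-1}]$. Across all of them together, $\log\m_z$ increases by $O(L^{1/5})$. So we can choose one $X$, and remove a part of $U$ which contributes $o(\log P)$, so that
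\begin{equation}\label{gap}
\m_z(P^{100}X)\le(1+o(1))\m_z(X/P)\qquad(z\in U).
\end{equation}
Let $\{z_j=(x_j,t_j)\}$ be a maximal $P^{50}X$-separated subset of $U$ for the metric $|x|+D|t|$. Let $Z\subset\R^2$ be its periodic lift. The index $j$ runs over one period, and $k$ runs over all of $Z$.

Let $f_j$ be the Fourier transform of $F(x_j+y,t_j)1_{|y|\le P^{100}X}$, and put $\m_j=\|f_j\|^2$. Let $\tilde f_j$ be $f_j$ multiplied by a smooth cutoff to $[0,D]$ with values in $[0,1]$. By nonstationary phase, $F(z)=\E\tilde f_j(z-z_j)$ within distance $P^{50}X$ of $z_j$. Therefore
\begin{equation}\label{euclid}
\int_U|F|^6\le\sum_j\|\E\tilde f_j\|_6^6\le\frac\pi{\sqrt3}\sum_j\m_j^3 .
\end{equation}

\subsection{Wave packets from different peaks}
Let $\sigma=1/X$ and $T_0=P^3\mu/\sigma$. From now on, $I$ is a dyadic interval of length $\sigma$, with center $\xi_I$. Let $\chi$ be a real, $L^2$-normalized Gevrey bump of a fixed shape, supported in $3I$. The packet $\E\chi(z-z_k)$ is negligible unless
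\[
|x-x_k+2\xi(t-t_k)|\lsm|\operatorname{supp}\chi|\,|t-t_k|+PX\qquad\text{for }\xi\in\operatorname{supp}\chi .
\]
At every time, its inner product with $F$ over $\R$ is $c_{k,\chi}:=\sum_na_n\chi(n)e(nx_k+n^2t_k)=\ip{f_k}\chi$. Two such packets, with $z_j-z_k=(x,t)$, have inner product
\[
\lsm\Gamma_{jk}(I):=(1+\sigma^2|t|)^{-1/2}\Big(1+\frac{\sigma|x+2\xi_It|}{1+\sigma^2|t|}\Big)^{-10}.
\]
Let $\Gamma_j(I)$ be the sum of $\Gamma_{jk}(I)$ over $k\ne j$ with $|t_j-t_k|\le T_0$. Let $\Av_I$ be the average over $I\subset[-\sigma,D+2\sigma]$.

\begin{lem}\label{rare}
For every $j$ we have $\Av_I\Gamma_j(I)\le P^{-40}$.
\end{lem}
\begin{proof}
Put $d=|x|+D|t|\ge P^{50}X$, where $|t|\le T_0$. If $|x|\le8D|t|$, then $\Av_I\Gamma_{jk}\lsm(\sigma d)^{-1}(1+\sigma^2|t|)^{1/2}$. Otherwise $\Gamma_{jk}\lsm(\sigma d)^{-3}$. Note that $\sigma^2|t|\le1$ when $d\le\mu$, that $\sigma^2T_0=P^3\sigma\mu$, and that $\sigma\mu\ge P_1$. Summing over dyadic $d$, we see that the lemma follows from the bound
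\begin{equation}\label{count}
\#Z'\le P^3(1+\operatorname{diam}(Z')/\mu)
\end{equation}
for finite sets $Z'\subset Z$ whose times lie in an interval of length $2T_0$.

Suppose $Z'$ is a minimal counterexample to \eqref{count}. Its proper subsets satisfy \eqref{count}, so the lemma holds with $Z'$ in place of $Z$. Thus for $j\in Z'$, the corresponding $\Gamma_j(I)$ is at most $P^{-20}$ for all but a fraction $P^{-20}$ of the $I$. Call these $I$ good for $j$.

Choose bumps $\chi_I$ which form a multiple of a partition of unity. Then $\sigma^{1/2}\sum_I|c_{j,\chi_I}|\gtrsim|F(z_j)|\ge\ld^{1/2}$ and $\sum_I|c_{j,\chi_I}|^2\lsm P^2\mu$. By Cauchy--Schwarz, the good $I$ satisfy $\sum|c_{j,\chi_I}|^2\gtrsim\mu$. The good packets are almost orthogonal. Bessel's inequality at the time of some $z\in Z'$ now gives
\[
\mu\,\#Z'\lsm\m_z(C\operatorname{diam}Z'+CPX).
\]
By \eqref{mass}, $Z'$ is not a counterexample after all.
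\end{proof}

Let $n_0$ be a large constant, to be chosen in terms of $\vep$. Cut each $I$ into $n_0$ equal intervals $I'$. Let $\chi_{I'}$ be a normalized bump supported in $I'$, with $\int\chi_{I'}\ge(1-\vep)|I'|^{1/2}$. Define $m_{j,I}$ by
\[
w_Im_{j,I}:=n_0\min_{I'\subset I}|c_{j,\chi_{I'}}|^2 ,
\]
with $m_{j,I}=0$ if $w_I=0$. By \eqref{gap} and Poincar\'e's inequality, $f_j$ is within $o(\|f_j\|)$ of a function which is constant on each $I$. Hence
\begin{equation}\label{recover}
\sum_I\Big|w_Im_{j,I}-\int_I|f_j|^2\Big|\lsm\vep\,\m_j .
\end{equation}

Call $(j,I)$ \emph{exceptional} if $\Gamma_j(I)>P^{-20}$ or $m_{j,I}>\Delta\m_j$. By Bernstein's inequality, $(w_Im_{j,I})^3$ is $\lsm$ the integral of $|F_I|^6$ against a weight adapted to the $\sigma^{-1}\times\sigma^{-2}$ tube at $z_j$ in the direction $(-2\xi_I,1)$. This tube contains $O(1+\Gamma_j(I))$ points of $Z$. So
\[
\sum_{j,I}\frac{w_Im_{j,I}^3}{1+\Gamma_j(I)}\lsm\sum_I\frac{\|F_I\|_6^6}{w_I^2}\lsm L .
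\]
For each $j$, the sum of $w_I(1+\Gamma_j(I))^{1/2}$ over exceptional $I$ is $\lsm\Delta P^{-20}+\Delta^{-1}$, by Lemma \ref{rare} and \eqref{recover}. H\"older's inequality gives
\begin{equation}\label{exc}
\sum_j\Big(\sum_{I\text{ exceptional}}w_Im_{j,I}\Big)^3\lsm L\Delta^{-2}=o(1).
\end{equation}
Call $(j,I)$ \emph{regular} if it is not exceptional and $m_{j,I}\ge\vep\mu$. The pairs with $m_{j,I}<\vep\mu$ contribute $O(\vep\m_j)$ to $\sum_Iw_Im_{j,I}$.

\subsection{The sawtooth inequality}
\begin{lem}\label{sawtooth}
If $Y$ and then $n_0$ are large enough in terms of $\vep$, then for every $I$ and every $\mu'\in[\vep\mu,P^2\mu]$,
\[
\sum_{\substack{j:\ (j,I)\text{ regular}\\ \mu'\le m_{j,I}<Y\mu'}}m_{j,I}^3\le\Big(\frac{12}{\pi^2}+O(\vep)\Big)\log Y .
\]
\end{lem}
\begin{proof}
Keep only the peaks which occur in the sum, and write $m_j=m_{j,I}$. Let $\rho=|F_I|^2/w_I$, whose mean $\bar\rho$ is at most one. Put
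\[
\psi_j(x)=\tfrac12(\tfrac12m_j-|x|)_+^2 .
\]
Its derivative is one tooth of a sawtooth. We have
\[
\psi_j(0)=\frac{m_j^2}8,\qquad\int\psi_j=\frac{m_j^3}{24},\qquad-\psi_j''=m_j\delta_0-1_{|x|<m_j/2}.
\]
Let $\varphi$ be the Poisson kernel of width $\vep^2\mu'$, and let $\tilde\psi_j=\psi_j*\varphi$. Let $T=Y\mu'/\sigma$ and $\eta(t)=(1-|t|/T)_+$. With $\xi$ uniform on $I$ and $y_{jk}=x_k-x_j+2\xi(t_k-t_j)$, define
\[
\Sigma:=\sum_{j,k}\eta(t_j-t_k)\,m_k\,\Av_\xi\tilde\psi_j(y_{jk}),\qquad
\Pi:=\sum_j\int_\R\tilde\psi_j(x-x_j)(\rho(x,t_j)-\bar\rho)\,dx .
\]
The diagonal terms give $\Sigma\ge(1-O(\vep))\sum m_j^3/8$.

\emph{A lower bound for $\Pi$.} Fix $j$. The packets with bumps $\chi_{I'}$ and $|t_k-t_j|\le T$ have Gram matrix $\mathrm{Id}+o(1)$ in operator norm. If $n_0\ge CY\vep^{-4}$, then at time $t_j$ each of them lies within $\vep^4\mu'$ of $x_j+y_{jk}$, for every $\xi\in I'$. Let $r=\vep^3\mu'$. For every $y$, Bessel's inequality gives
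\[
\int_{|x-y|\le(1+\vep)r}\rho(x_j+x,t_j)\,dx\ge(1-o(1))\sum_{|t_k-t_j|\le T}m_k\,\Av_\xi1_{|y_{jk}-y|\le r}.
\]
Integrate this against $\tilde\psi_j(y)/2r$. Over a distance $2r$, $\tilde\psi_j$ changes by a factor $1+O(\vep)$. Therefore
\begin{equation}\label{lower}
\Pi\ge(1-O(\vep))\Sigma-\frac1{24}\sum m_j^3 .
\end{equation}

\emph{An upper bound for $\Pi$.} Let $\beta=\vep(Y\mu')^{-2}$. For $(h,l)\in\Z^2$ put
\[
\Psi(h,l)=\sum_j\wh{\psi_j}(h)e(hx_j+lt_j),\qquad\Lambda(h,l)=(4\pi^2h^2+\beta)\,\Av_\xi\wh\eta(l-2\xi h)\ge0 .
\]
Then $\Pi=\sum_{h\ne0}\sum_l\wh\varphi(h)\wh\rho(h,l)\Psi(h,l)$. Hence $2\Pi\le\mathcal A+\mathcal B$, where
\[
\mathcal A=\sum_{h\ne0}\sum_l\wh\varphi\,|\wh\rho|^2/\Lambda,\qquad\mathcal B=\sum_{h,l}\wh\varphi\,\Lambda\,|\Psi|^2 .
\]
Since $\beta\psi_k\le\vep1_{|x|<m_k/2}$, Poisson summation gives
\[
\mathcal B=\sum_{j,k}\eta(t_j-t_k)\,\Av_\xi\big[\tilde\psi_j*(-\psi_k''+\beta\psi_k)\big](y_{jk})\le\Sigma-\frac{1-O(\vep)}{24}\sum m_j^3 .
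\]
Here we kept the negative part of $-\psi_k''+\beta\psi_k$ only for $k=j$. Combining this with \eqref{lower},
\[
\mathcal A\ge(1-O(\vep))\Sigma-\frac{1+O(\vep)}{24}\sum m_j^3\ge\frac{1-O(\vep)}{12}\sum m_j^3 .
\]

\emph{The size of $\mathcal A$.} A frequency $(h,l)$ of $\rho$ with $h\ne0$ comes from a single pair $n,n'\in I$, with $h=n-n'$ and $l=h(n+n')$. Thus
\[
\mathcal A=\sum_{n\ne n'\in I}\frac{|a_n|^2|a_{n'}|^2}{w_I^2}\cdot\frac{\exp(-2\pi\vep^2\mu'|h|)}{\Lambda(h,h(n+n'))}.
\]
The function $w$ is constant on $I$. So by \eqref{dom}, the weights $|a_n|^2/w_I$ have density at most $1/\sigma$ at the scale $1/(P_1\mu)$, which is $o(1/(Y\mu'))$.

For $|h|\le\vep^{-2}/(Y\mu')$ we have $\Lambda\gtrsim_\vep\beta T$, and these terms contribute $O_\vep(1)$ uniformly in $Y$. For larger $|h|$ we have $\Av_\xi\wh\eta\gtrsim1/(|h|\sigma)$. If moreover $(n+n')/2$ is at least $\vep\sigma$ from the ends of $I$, then $\Av_\xi\wh\eta\ge(1-O(\vep))/(2|h|\sigma)$. It follows that
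\[
\mathcal A\le(1+O(\vep))\int_{|h|\ge1/(Y\mu')}\frac{\exp(-2\pi\vep^2\mu'|h|)}{2\pi^2|h|}\,dh+O_\vep(1)=\frac{1+O(\vep)}{\pi^2}\log Y+O_\vep(1).
\]
Taking $Y$ large completes the proof.
\end{proof}

\subsection{Summing up}
The regular $m_{j,I}$ lie in $[\vep\mu,\Delta^{C}P\mu]$. This is covered by $(1+o(1))\log P/\log Y$ of the ranges in Lemma \ref{sawtooth}. Recall that $\sum w_I\le1$. By \eqref{recover}, \eqref{exc}, H\"older's inequality and Lemma \ref{sawtooth},
\begin{equation}\label{chain}
\sum_j\m_j^3\le(1+O(\vep))\sum_{(j,I)\text{ regular}}w_Im_{j,I}^3+o(1)\le\Big(\frac{12}{\pi^2}+O(\vep)\Big)\log P .
\end{equation}
Together with \eqref{euclid}, this proves \eqref{goal}.

Suppose now that $W(a;\ld_1,\ld_2)\ge(c_*-\vep)\delta L$. Then for one of our ranges, all the inequalities in \eqref{euclid} and \eqref{chain} are equalities up to factors $1+O(\vep)$. Put $y_I=m_{j,I}/\m_j$ for regular pairs, and $y_I=0$ otherwise. There must be a $j$ with
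\[
\|\E\tilde f_j\|_6^6\ge(\kappa_\infty-O(\vep))\m_j^3,\qquad\sum w_Iy_I\ge1-O(\vep),\qquad\sum w_Iy_I^3\le1+O(\vep).
\]
By (B), $|f_j|^2/\m_j$ is within $o_\vep(1)$ of a Gaussian density. Also $\sum w_I(y_I-1)^2(y_I+2)\lsm\vep$. With \eqref{recover}, this shows that $w$ is within $O(\vep^{1/2})$ of $|f_j|^2/\m_j$ in $L^1$. The proof of Proposition \ref{flat} is complete.

\section{The highest levels: Proof of Theorem \ref{structure}}\label{top}
Let $\mathfrak M(Q)$ be the set of $(x,t)$ such that $|x-j/q|\le Q/M$ and $|t-j'/q|\le Q/M^2$ for some $q\le Q$ and some integers $j,j'$. Let $\mathcal C(Q)$ be the compact convex set of sequences
\[
M^{-1/2}1_{[1,M]}(n)\int e(nx+n^2t)\,d\nu(x,t),
\]
where $\nu$ is a complex measure on $\mathfrak M(Q)$ of total variation at most $Q$. If $b\in\mathcal C(Q)$ and $J$ is an interval, then $b1_J$ is within $1/Q$ of $\mathcal C(Q^C)$. This is seen by replacing $1_J$ with a Fej\'er mean.

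Let $a$ be as in Theorem \ref{structure}.

\begin{prop}\label{major}
After multiplying $a$ by a suitable phase $e(nx_0+n^2t_0)$, we have $\operatorname{dist}(a,\mathcal C(Q))=o(1)$ for some $Q=M^{o(1)}$.
\end{prop}
\begin{proof}
\emph{Step 1: preparation.} Choose $Q_0=M^{o(1)}$ larger than $\exp(L^{1/2})$ and than the $H$ of Corollary \ref{profile}. Choose it also so that the errors $o(L)$ in Theorem \ref{level} and in the hypothesis on $a$ are $o(\log Q_0)$. Then no range of levels can fall short of its share:
\begin{equation}\label{share}
W(a;\ld_1,\ld_2)=c_*\log(\ld_2/\ld_1)+o(\log Q_0)\qquad(1\le\ld_1\le\ld_2\le M).
\end{equation}
The terms with $|a_n|^2>Q_0^2/M$ contribute at most $M^{1/2}/Q_0$ to $|F_a|$. Applying \eqref{share} and Theorem \ref{level} on $[M/Q_0,M]$, we see that they have mass $o(1)$.

Put $Q=Q_0^{100}$. By Corollary \ref{profile}, we can shrink $a$ by $o(1)$ and then restrict it to an interval of length $D\gtrsim M/Q_0^2$, so that the resulting sequence $a'$ satisfies
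\[
|a_n'|^2\le Q_0^2/M,\qquad p'(I)\lsm|I|/D\ \text{ for }|I|\ge Q_0,\qquad W(a';D/Q,D/Q^{1/2})\gtrsim\log Q .
\]

\emph{Step 2: at some time, $F_{a'}$ has mass $\gtrsim1$ on a translate of the major arcs.} Let $\mathfrak N=\{x:(x,0)\in\mathfrak M(Q^C)\}$ and $\rho_t=|F_{a'}(x,t)|^2dx$. Suppose that $\rho_t(x+\mathfrak N)\le\theta$ for all $(x,t)$, where $\theta$ is a small constant. We derive a contradiction. We may translate $a'$ into $[0,D]$.

Let $H=D/Q^{100}$. For an $H$-box $B$ with center $(x_B,t_B)$, let $\mu_B=\rho_{t_B}(|x-x_B|\le10/H)$. Consider the boxes which meet $\{D/Q<|F_{a'}|^2\le D/Q^{1/2}\}$. By Bernstein's inequality there are at most $Q^4$ of them, and each has $\mu_B\gtrsim1/Q$. As in \eqref{euclid}, $\int_B|F_{a'}|^6\lsm\mu_B^3$. By Lemma \ref{local}(c), with $A=L$ and $\tau=Q_0\ld H/D$, we may discard the boxes with $\mu_B>Q^{-1/3}$. It is now enough to show that for each dyadic $\mu$,
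\begin{equation}\label{theta}
\mu^3\,\#\{B:\mu_B\sim\mu\}\lsm\theta .
\end{equation}
Indeed, this gives $W(a';D/Q,D/Q^{1/2})\lsm\theta\log Q$, which is false for small $\theta$.

Passing to a positive fraction of these boxes, assume that at each time $t$ the intervals defining the $\mu_B$ are disjoint. Let $k_t$ be their number, and let $\rho_t'$ be the restriction of $\rho_t$ to them. Let $\Phi$ be the Fej\'er kernel of order $N=\lceil C\theta/\mu\rceil$. Let $R$ be a uniformly random prime in $[R_0,2R_0]$, where $R_0=H/(1000N)$. The form
\[
[\rho,\rho']:=\iint\Av_R\big(\Phi(R(x-y))-1\big)\,d\rho(x)\,d\rho'(y)
\]
is positive semidefinite. Its kernel is at least $-1$ everywhere, and at least $N/2$ when $|x-y|\le20/H$. By Vinogradov's estimate for exponential sums over primes, it is at least $-\theta$ when $x-y\notin\mathfrak N$. Therefore
\[
[\rho_t,\rho_t]\ge[2\rho_t-\rho_t',\rho_t']\gtrsim k_tN\mu^2 .
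\]

On the other hand, summing over the times with $k_t>0$,
\[
\sum_t[\rho_t,\rho_t]\le\Av_R\sum_{0<|k|<N}\sum_t\Big|\sum_na'_{n+Rk}\ov{a'_n}e(2Rknt)\Big|^2 .
\]
For two of these times, $t-t'$ lies within $1/(R_0ND)$ of a noninteger fraction with denominator $R$ for at most one of our primes $R$. So after omitting at most $Q^8$ primes, whose contribution is $o(1)$, each arc of length $1/(ND)$ contains $O(1)$ of the points $Rt$. Then each arc of length $1/D$ contains $O(N)$ of the points $2Rkt$. By the large sieve,
\[
\sum_t[\rho_t,\rho_t]\lsm1+ND\,\Av_R\sum_{|I|=H}\sum_{r\bmod R}p'(I\cap(r+R\Z))^2 .
\]
Expand the inner sum in characters modulo $R$. The zero frequency contributes $\lsm H/(R_0D)\sim N/D$. By the large sieve again, the other frequencies contribute $\lsm L\sum|a_n'|^4\le LQ_0^2/M\lsm N/D$. Hence $N\mu^2\sum k_t\lsm N^2$, which is \eqref{theta}.

\emph{Step 3: conclusion.} Choose $(x_0,t_0)$ with $\rho_{t_0}(x_0+\mathfrak N)>\theta$, and multiply $a$ by the corresponding phase. Testing $a'$ against the Fourier coefficients of $F_{a'}(x_0+\cdot,t_0)1_{\mathfrak N}$ gives $\operatorname{dist}(a,\mathcal C(Q^C))\le1-c$ for some $c>0$. By pigeonholing, we can enlarge $Q=M^{o(1)}$ so that $\operatorname{dist}(a,\mathcal C(Q))$ is at most $1-c$ and exceeds $\operatorname{dist}(a,\mathcal C(Q^A))$ by only $o(1)$, for every fixed $A$.

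Let $b\in\mathcal C(Q)$ be nearest to $a$, and let $r=a-b$. Then $\ip r{b'}=o(1)$ whenever $b'\in\mathcal C(Q^A)$ and $\|b'\|\lsm1$. In particular, $\|b\|^2+\|r\|^2=1+o(1)$.

Let $\ld\ge M/Q^2$ and $\Omega=U_\ld(b)\cap U_\ld(r)$. By Weyl's inequality, $\Omega\subset\mathfrak M(Q^A)$ for a suitable $A$. Take
\[
b_n'=1_{[1,M]}(n)|\Omega|^{-5/6}\int_\Omega\frac{F_r}{|F_r|}e(-nx-n^2t)\,dx\,dt .
\]
By (A) and its dual, $b'\in\mathcal C(Q^A)$ and $\|b'\|\lsm1$. Hence $\ld^{1/2}|\Omega|^{1/6}\le\ip r{b'}=o(1)$. Now apply \eqref{share}, \eqref{disjoint} and Theorem \ref{level} on $[M/Q,M]$. They give $\|b\|^6+\|r\|^6\ge1-o(1)$. Since $\|r\|\le1-c$, we conclude that $\|r\|\to0$.
\end{proof}

For a finite set $S$ of places, let $\E_S=\bigotimes_{\nu\in S}\E_\nu$ and $\kappa_S=\prod_{\nu\in S}\kappa_\nu$. The next proposition is proved in Section \ref{stable}. Its point is that $S$ may grow.

\begin{prop}\label{adelic}
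There is $\ell_0$ with the following property. Let $S$ consist of $\infty$ and the primes up to $Q$, where $Q\to\infty$. Suppose $\|f\|=1$ and $\|\E_Sf\|_6^6\ge(1-o(1))\kappa_S$. Then along a subsequence $f=\bigotimes f_\nu+o(1)$, where each $f_\nu$ is the image under a symmetry of a fixed extremizer for $\E_\nu$. For $\ell\ge\ell_0$ this extremizer is $1_{\Z_\ell}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{structure}]
Take $b\in\mathcal C(Q)$ from Proposition \ref{major}, and smooth the cutoff $1_{[1,M]}$ at scale $M/Q^3$. This changes $b$ by $o(1)$. Now $b_n=M^{-1/2}f(n/M,n)$, where $f$ is a function on $\R\times\prod_{\ell\le Q}\Z_\ell$ and $\|f\|=1+o(1)$. For rational $\tau$, Poisson summation gives
\[
F_b(x,\tau+t)=M^{1/2}\sum_{\alpha\in\Q}\int_\R\Av_nf(\xi,n)\,e\big(M(x-\alpha)\xi+M^2t\xi^2+\alpha n+\tau n^2\big)\,d\xi .
\]
By Dirichlet's theorem, we may take $\tau$ with denominator $q\le M$ and $|t|\le1/(qM)$. Put $\Lambda=M/(q(1+M^2|t|))$. The $\alpha$ which contribute are $1/(qQ^2)$-separated. Each term is $O(Q^C\Lambda^{1/2})$ and decays rapidly outside $|x-\alpha|\le Q^C/(q\Lambda)$. So where $|F_b|^2\ge M^\vep$, we have $\Lambda\ge M^{\vep/2}$ and only one term matters.

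Write $q=q_1q_2$, where $q_2$ collects the prime factors larger than $Q$. The sixth powers of the normalized Gauss sums of modulus $q_2$ add up to at most $1/q_2$. Using (A) for the levels below $M^\vep$, and then the fundamental lemma of the sieve,
\[
\|F_b\|_6^6\le\|\E_Sf\|_6^6\sum_{q_2\le M}\frac1{q_2}+o(L)\le(1+o(1))L\,\|\E_Sf\|_6^6\prod_{\ell\le Q}\Big(1-\frac1\ell\Big)+o(L).
\]
Since $\kappa_S\prod_{\ell\le Q}(1-1/\ell)\to\frac\pi{\sqrt3}\cdot\frac2{\zeta(2)}=c_*$, Proposition \ref{adelic} applies.

The modulus of an extremizer is an extremizer, so the $|f_\ell|$ are given by Lemma \ref{padic}(b). For $\ell<\ell_0$, approximate the phase of the fixed extremizer by a locally constant one. Restrict each $f_\ell$ to $\Z_\ell$. We find that $f$ is within $\vep$ of
\[
\tilde f(\xi,n)=\tilde\gamma(\xi)\,d^{1/2}1_{r+d\Z}(n)\,g\Big(\frac{n-r}d\Big)e(\alpha n+\tau n^2),
\]
where $\tilde\gamma$ is a complex Gaussian, $g$ has period $O_\vep(1)$, and $|g|$ has period $2$.

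The function $\tilde f$ has inner product $\gtrsim1/Q$ with one of the phases of which $f$ is composed. By the standard bounds for Gauss sums and Gaussian integrals, $d$, the period of $\tilde f$ in $n$, and the reciprocal width and phase coefficients of $\tilde\gamma$ are all $O(Q^C)$. Hence $\|b-M^{-1/2}\tilde f(n/M,n)\|_{\ell^2}=\|f-\tilde f\|+o(1)$. Take absolute values and let $\vep\to0$ slowly.
\end{proof}

\section{Stability over many places: Proof of Proposition \ref{adelic}}\label{stable}
\subsection{One prime}
\begin{lem}\label{refined}
Let $f\in L^2(\Q_\ell)$ have norm one. Let $s=\sup_B|B|^{-1}\|\E_\ell(f1_B)\|_\infty^2$, where $B$ runs over all balls. Then
\[
\|\E_\ell f\|_6^6\le|2|_\ell^{-1}\big(s+5\min(s,1/\ell)\big).
\]
\end{lem}
\begin{proof}
Write $\rho_B=|\E_\ell(f1_B)|^2$ and $p_B=\|f1_B\|^2$. Let $B'$ run over the $\ell$ children of a ball $B$, and rescale so that $|B|=1$. Put $g=\sum\rho_{B'}$ and $\varrho=\rho_B-g$. Then $\varrho\le s$ and $g\le\min(s,1/\ell)$. Fourier supports show that $\int g^2\varrho=0$. Plancherel's theorem gives
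\[
\int\varrho^2=\int\sum_{B'\ne B''}\rho_{B'}\rho_{B''}=|2|_\ell^{-1}\Big(p_B^2-\sum p_{B'}^2\Big).
\]
Also $g^3-\sum\rho_{B'}^3\le2g\sum_{B'\ne B''}\rho_{B'}\rho_{B''}$. Expanding $(g+\varrho)^3$, we obtain
\[
\int\rho_B^3-\sum\int\rho_{B'}^3\le|2|_\ell^{-1}\big(s+5\min(s,1/\ell)\big)\Big(p_B^2-\sum p_{B'}^2\Big).
\]
This inequality is invariant under rescaling. Both sides telescope when we sum over all balls.
\end{proof}

Call $f$ \emph{$\vep$-extremal} for $S$ if $\|f\|=1$ and $\|\E_Sf\|_6^6\ge(1-\vep)\kappa_S$. Lemma \ref{refined} has two consequences.
\begin{enumerate}[(i)]
\item An $\vep$-extremal function on $\Q_\ell$ is within $O(\sqrt{\vep+1/\ell})$ of the image of $1_{\Z_\ell}$ under a symmetry.
\item For fixed $\ell$, extremizing sequences are precompact modulo symmetries.
\end{enumerate}
For (ii), note that after symmetries there is a nonzero weak limit, of mass $\beta$ say. Along a subsequence the extensions converge almost everywhere. The Br\'ezis--Lieb lemma gives $1\le\beta^3+(1-\beta)^3$, so $\beta=1$.

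\subsection{Splitting off a tensor factor}
Normalize the measures in physical space so that every $\kappa_\nu$ is $1$. Let $S=S_1\sqcup S_2$ and $\|f\|=1$. Let $V(z)$ be the $L^2(d\xi_2)$ norm of $\E_{S_1}f(\cdot,\xi_2)(z)$. By Minkowski's inequality and induction,
\[
\|\E_Sf\|_6\le\|V\|_6\le1 .
\]
Suppose $f$ is $\vep$-extremal. Since $\int V^6=\iint V^4|\E_{S_1}f(\cdot,\xi_2)|^2\,d\xi_2$, some normalized fiber $f_1$ of $f$ satisfies $\int V^4|\E_{S_1}f_1|^2\ge\int V^6$. By H\"older's inequality, $f_1$ is $\vep$-extremal for $S_1$. By uniform convexity, $\||\E_{S_1}f_1|-V\|_6=o_\vep(1)$.

Suppose further that $f_1$ is within $o_\vep(1)$ of an extremizer $f_0$, and that $T_{f_0}\le1-c$ on $f_0^\perp$. Then
\[
\ip{(T_{f_0}\otimes\mathrm{Id})f}f=\int|\E_{S_1}f_0|^4V^2\ge1-o_\vep(1).
\]
It follows that
\begin{equation}\label{split}
f=f_0\otimes f_2+o_\vep(1),\qquad\text{where $f_2$ is $o_\vep(1)$-extremal for $S_2$}.
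\end{equation}
These errors do not depend on $S_1$ or $S_2$, except through $c$ and $\|f_1-f_0\|$.

\subsection{Induction on the number of primes}
Let $\ell_0$ be large and let $\vep$ be smaller than a suitable absolute constant. We claim that for every finite set $S$ of primes $\ell\ge\ell_0$, an $\vep$-extremal $f$ is, after a symmetry, within $2\sqrt\vep$ of $1_S:=\bigotimes_{\ell\in S}1_{\Z_\ell}$. By Lemma \ref{padic}(c), $T_{1_S}\le1/\ell_0$ on $1_S^\perp$.

We use induction on $\#S$, taking $S_2$ to be a single prime. By the induction hypothesis, \eqref{split} and (i), after a symmetry we have $f=c1_S+\phi$, with $\phi\perp1_S$ and $\|\phi\|\le o_\vep(1)+O(\ell_0^{-1/2})$. This bound is uniform in $S$. It now improves itself, because
\[
1-\vep\le\|\E_Sf\|_6^6\le(1-\|\phi\|^2)^3+15\ell_0^{-1}\|\phi\|^2+O(\|\phi\|^3)\le1-\|\phi\|^2 .
\]
So $\|\phi\|^2\le\vep$, and the induction closes.

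Now let $f$ be as in Proposition \ref{adelic}. By the claim and \eqref{split}, we can split off all the primes $\ell\ge\ell_0$ at once. A fixed finite set of places remains. We split these off one at a time by \eqref{split}. For this we use (ii) or (B), together with the fact that $T_{f_0}$ is compact and has a simple top eigenvalue. This proves Proposition \ref{adelic}, and completes the proofs of Theorems \ref{structure} and \ref{final}.

\end{document}
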